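\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\LL}{\mathscr L}
\newcommand{\D}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\A}{\mathbf A}
\newcommand{\bb}{\mathbf b}
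\newcommand{\nx}{\mathbf n_x}
\newcommand{\one}{\mathbf 1}
\newcommand{\Hh}{H^1_{\mathrm{hyp}}}
\newcommand{\ph}{\partial_{\mathrm{hyp}}}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Weak solutions, resolutivity and Wiener's criterion]{Weak Solutions, Resolutivity and Wiener's Criterion for Stationary Kramers-Fokker-Planck Equations with Rough Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Dirichlet problem for the stationary Kramers-Fokker-Planck equation in divergence form, assuming only that the coefficients are bounded and measurable and that the diffusion matrix is uniformly elliptic. In Lipschitz product domains we prove existence, uniqueness, an energy estimate and the comparison principle for weak solutions. In arbitrary bounded open sets we show that every bounded Borel function is resolutive, and we characterize the regular boundary points by a Wiener criterion. This removes from the theory of Avelin and Hou the $C^{1,1}$ assumption on the domain, the sign condition on the divergence of the drift, and the differentiability of the diffusion matrix.
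\end{abstract}

\subjclass[2020]{35Q84, 35D30, 35H10, 35J70, 31C15, 60J45}
\keywords{Kramers-Fokker-Planck, rough coefficients, trace, PWB solution, Wiener criterion.}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$ and write $\xi=(x,v)\in\R^n\times\R^n$. We consider the Kramers-Fokker-Planck operator
\begin{equation}\label{eq:L}
\LL u:=\nabla_v\cdot(\A\nabla_vu)+\bb\cdot\nabla_vu+Yu,\qquad Y:=v\cdot\nabla_x .
\end{equation}
The model is $\LL_0=\Delta_v+Y$, which generates the motion $\mathrm dX_t=V_t\dd t$, $\mathrm dV_t=\sqrt2\dd B_t$ of a particle with Brownian velocity. The following standing assumption is our only hypothesis on the coefficients.

\begin{assumption}\label{as:1}
The symmetric matrix $\A=(a_{ij})$ and the vector $\bb$ are measurable on $\R^{2n}$, with $\A\ge\lambda\mathbf I$, $|a_{ij}|\le\Lambda$ and $|\bb|\le\nu$, where $\lambda>0$.
\end{assumption}

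Avelin and Hou \cite{AH} developed a theory of weak and Perron solutions for \eqref{eq:L} under the further condition $\nabla_v\cdot\bb\ge0$. They proved that weak solutions exist in Lipschitz product domains $\cU\times\cV$, and that they are unique if $\partial\cU$ is $C^{1,1}$. In bounded open sets they proved that continuous boundary data are resolutive, provided that also the derivatives $\partial_{v_i}a_{ij}$ are bounded. We show that none of these three additional hypotheses is needed. We then determine exactly at which boundary points the Perron solution attains its data.

\subsection{The trace problem}
The energy method requires boundary values on $\partial\cU\times\cV$ that are square integrable with the weight $|v\cdot\nx|$. Whether all functions of finite energy have such traces was asked in \cite{AAMN}. Silvestre \cite{Sil} obtained traces with the weight $|v\cdot\nx|^2$ on $C^{1,1}$ domains. These suffice for uniqueness when combined with renormalization \cite{DL,Mis,Zhu,AH}.

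Niebel and Valentini \cite{NV} recently found the sharp thresholds for bounded velocities and $n\ge2$: the first trace estimate requires a $C^{1,1/2}$ boundary and the second a $C^{1,1/3}$ boundary. For constant coefficients, Valentini \cite{Val} proved well-posedness with energy estimates in $C^{1,1/3}$ domains and left the Lipschitz case open. In Lipschitz domains the comparison principle of \cite{AH}, which follows \cite{Zhu}, applies to bounded solutions, and it is asked in \cite{AH} whether a solution with zero data can be unbounded.

\subsection{Regular boundary points}
Wiener's criterion was extended to uniformly elliptic operators with measurable coefficients in \cite{LSW}. Its analogue for the heat equation, stated in terms of level sets of the heat kernel, is due to Evans and Gariepy \cite{EG}. See \cite{FGL} for $C^1$-Dini coefficients, and the recent work \cite{JKL} for Wiener-type criteria for uniformly parabolic operators with Gaussian bounds.

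For evolutionary Kolmogorov operators with constant coefficients, a test in terms of potentials was given in \cite{KLT}. Garofalo \cite{Gar} recently proved the criterion of Evans--Gariepy type for this class, and announced an application to smooth coefficients. For stationary kinetic operators with smooth coefficients, Ramil and Rousset \cite{RR} classified the regular points of $C^{3,1}$ domains. For kinetic operators with measurable coefficients we know only of sufficient conditions in special geometries, such as those in \cite{LN,Sil,Zhu,AH}.

\section{Novelty and contributions}

Our first contribution is the renormalized Green's formula for unbounded functions in Lipschitz domains. By \cite{NV}, the trace estimates used in earlier proofs are false in this generality. We instead identify the trace of $\beta(u)$ pointwise, by a blow-up at almost every boundary point. Blow-up proofs of trace theorems go back to Vasseur \cite{Vas} for conservation laws, and our averaging along trajectories is in the spirit of \cite{GM,DMNZ}. To remove the sign condition on $\bb$ we combine the slicing argument of Bottaro and Marina \cite{BM} with a gain of integrability from Kolmogorov's kernel, as in \cite{PP,Hou}.

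The second contribution is resolutivity for measurable $\A$. The obstacle in \cite{AH} is the lack of explicit supersolutions. We build them from a diffusion process, which we construct from the De Giorgi-Nash-Moser estimates of \cite{GIMV,GM} and a whole-space theory like that of \cite{AIN}. The passage from a diffusion to Perron's method follows Doob's classical scheme \cite{Doob,BG}.

The third contribution is the Wiener criterion. We use a second moment argument, as Lamperti \cite{Lam} did for Markov chains. The new ingredient is Lemma~\ref{lem:drop}, which says that the Green function is unlikely to fall by a large factor along a short piece of a path. It takes the place of the strong Harnack inequalities of \cite{EG,Gar}, whose proofs use pointwise information on derivatives of the kernel. All our theorems concern the stationary equation; the evolution equation serves only as a tool.

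\section{Main results}

\begin{assumption}\label{as:D}
$\D=\cU\times\cV$, where $\cU,\cV\subset\R^n$ are bounded Lipschitz domains.
\end{assumption}

Let $\nx$ be the outer unit normal of $\cU$ and $S$ the surface measure, and put
\[
\Gamma=\partial\cU\times\cV,\qquad \Gamma_\pm=\{\xi\in\Gamma:\pm v\cdot\nx>0\},\qquad \mathrm d\mu=|v\cdot\nx|\dd S .
\]
When $\partial\cU$ is $C^{1,1}$, we let $\ph\D$ be the closure of $(\cU\times\partial\cV)\cup(\Gamma\setminus\Gamma_-)$. We write $\cH=L^2(\cU;H^1_0(\cV))$, with dual $\cH'=L^2(\cU;H^{-1}(\cV))$, and
\[
\Hh(\D)=\{u\in L^2(\cU;H^1(\cV)):Yu\in\cH'\}.
\]
Unless stated otherwise, $c$ and $C$ are positive constants depending only on $n,\lambda,\Lambda,\nu$, and on $\D$ when a product domain is fixed.

\subsection{Existence and uniqueness of weak solutions}

\begin{definition}
A function $u\in\Hh(\D)$ belongs to $\cW(\D)$ if there is $\tr u\in L^1_{\mathrm{loc}}(\Gamma,\mu)$ such that
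\[
\langle Yu,\varphi\rangle+\int_\D uY\varphi\dd\xi=\int_\Gamma(v\cdot\nx)\,\tr u\,\varphi\dd S\qquad\text{for all }\varphi\in C^1_c(\R^n\times\cV).
\]
\end{definition}

The trace is unique $\mu$-a.e. The space $\cW(\D)$ contains $H^1(\D)$ and every weak solution pair in the sense of \cite{AH}. It equals $\Hh(\D)$ if $\partial\cU$ is $C^{1,1}$, by \cite[Lemma 3.1]{AH}.

\begin{theorem}\label{thm:exist}
Let Assumptions \ref{as:1} and \ref{as:D} hold. Let $f\in\cH'$, $g_1\in\cW(\D)$, and let $g_2$ be a function on $\Gamma_+$ with $g_2-\tr g_1\in L^2(\Gamma_+,\mu)$. Then there is exactly one $u\in\cW(\D)$ such that
\[
-\LL u=f\ \text{ in }\D,\qquad u-g_1\in\cH,\qquad \tr u=g_2\ \text{ on }\Gamma_+ .
\]
It satisfies
\begin{equation}\label{eq:energy}
\|u-g_1\|_{\Hh(\D)}+\|\tr(u-g_1)\|_{L^2(\Gamma,\mu)}\le C\bigl(\|f+\LL g_1\|_{\cH'}+\|g_2-\tr g_1\|_{L^2(\Gamma_+,\mu)}\bigr).
\end{equation}
\end{theorem}

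In particular, for the data $g_1\in H^1(\D)$ and $g_2\in L^2(\Gamma_+,\mu)$ of \cite[Theorem 2]{AH}, the weak solution pair is unique and its trace lies in $L^2(\Gamma,\mu)$.

\begin{theorem}[Comparison principle]\label{thm:comp}
Let Assumptions \ref{as:1} and \ref{as:D} hold, and let $u,w\in\cW(\D)$. If $-\LL u\le-\LL w$ in $\D$, $(u-w)_+\in\cH$ and $\tr u\le\tr w$ on $\Gamma_+$, then $u\le w$ a.e.\ in $\D$ and $\tr u\le\tr w$ a.e.\ on $\Gamma_-$.
\end{theorem}

Comparison with constants shows that solutions with $f=0$ and bounded boundary data are bounded, which answers the question in \cite{AH}. Theorems \ref{thm:comp} and \ref{thm:exist} are proved in Sections \ref{sec:green} and \ref{sec:exist}, respectively.

\subsection{Perron's method}
We use the definitions of \cite{AH}. Let $\Omega\subset\R^{2n}$ be bounded and open. A continuous function $u$ is \emph{K-harmonic} in $\Omega$ if $\nabla_vu\in L^2_{\mathrm{loc}}(\Omega)$ and $\LL u=0$ in the sense of distributions.

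\begin{definition}
A function $u:\Omega\to(-\infty,\infty]$ is \emph{K-superharmonic} if it is lower semicontinuous, is finite on a dense set, and has the following property. Whenever $\D\Subset\Omega$ is a product domain with $\partial\cU\in C^{1,1}$ and $h\in C(\overline\D)$ is K-harmonic in $\D$, the inequality $h\le u$ on $\ph\D$ implies $h\le u$ in $\D$.

For bounded $g:\partial\Omega\to\R$, the \emph{upper class} of $g$ consists of the K-superharmonic functions $u$ that are bounded below and satisfy $\liminf_{\xi\to\zeta}u(\xi)\ge g(\zeta)$ for all $\zeta\in\partial\Omega$. Its pointwise infimum is $\overline H_g$, and $\underline H_g=-\overline H_{-g}$. If the two agree, $g$ is \emph{resolutive} and we write $H_g$.
\end{definition}

\begin{theorem}[Resolutivity]\label{thm:perron}
Let Assumption \ref{as:1} hold and let $\Omega$ be bounded and open. There are Borel probability measures $\omega_\xi$, $\xi\in\Omega$, on $\partial\Omega$ such that, for every bounded $g$, the values $\overline H_g(\xi)$ and $\underline H_g(\xi)$ are the upper and lower integrals of $g$ with respect to $\omega_\xi$. Both functions are K-harmonic. In particular, every bounded Borel function is resolutive.

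If $\Omega=\D$ satisfies Assumption \ref{as:D} and $g\in C(\overline\D)\cap H^1(\D)$, then $H_g$ is the solution in Theorem \ref{thm:exist} with $f=0$, $g_1=g$ and $g_2=\tr g$.
\end{theorem}

The proof is in Section \ref{sec:perron}.

\subsection{Wiener's criterion}
A point $\xi_0\in\partial\Omega$ is \emph{regular} if $H_g(\xi)\to g(\xi_0)$ as $\xi\to\xi_0$, for all $g\in C(\partial\Omega)$. Put $\sigma=1+\nu^2/\lambda$, and let
\[
R=(\sigma-\LL)^{-1},\qquad R^0=(1-\LL_0)^{-1}
\]
be the resolvents on $\R^{2n}$. The \emph{Green function} $G_{\xi_0}$ is defined by $Rf(\xi_0)=\int G_{\xi_0}f\dd\xi$. It is positive and continuous away from $\xi_0$ (Lemma \ref{lem:G}). For a compact set $K$ let
\[
\cp K=\inf\Bigl\{\int f\dd\xi:\ f\ge0\text{ bounded with compact support},\ R^0f\ge1\text{ on }K\Bigr\},
\]
and let $\cp E$ be the supremum of $\cp K$ over compact $K\subset E$. This capacity does not depend on $\A$ or $\bb$.

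\begin{theorem}[Wiener's criterion]\label{thm:wiener}
Let Assumption \ref{as:1} hold, let $\Omega$ be bounded and open, and let $\xi_0\in\partial\Omega$. Set
\[
E_k=\{\xi\notin\Omega\cup\{\xi_0\}:\ 2^k\le G_{\xi_0}(\xi)\le2^{k+1}\}.
\]
Then $\xi_0$ is regular if and only if
\[
\sum_{k=1}^\infty2^k\cp E_k=\infty .
\]
\end{theorem}

At points of zero velocity the coefficients disappear from the criterion.

\begin{corollary}\label{cor:zero}
A point $\xi_0=(x_0,0)\in\partial\Omega$ is regular if and only if
\[
\sum_{k=1}^\infty2^{(4n-2)k}\cp\bigl\{\xi\notin\Omega:\ 2^{-k-1}\le|x-x_0|^{1/3}+|v|\le2^{-k}\bigr\}=\infty .
\]
\end{corollary}

At points of nonzero velocity, regularity can depend on $\A$; see Example \ref{ex:lil}. These results are proved in Section \ref{sec:wiener}.

\section{Preliminaries}

\subsection{Harnack's inequality and H\"older continuity}
To treat $\LL$ and its adjoint together, we consider
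\begin{equation}\label{eq:time}
\partial_tu+\iota Yu=\nabla_v\cdot(\A\nabla_vu+\bb_1u)+\bb_2\cdot\nabla_vu+c_0u+f,
\end{equation}
where $\iota=\pm1$, $|\bb_1|,|\bb_2|\le\nu$, $|c_0|\le\sigma$ and $f$ is bounded. A solution is a distributional solution with $u,\nabla_vu\in L^2_{\mathrm{loc}}$. Mollification in $(t,x)$ commutes with $\partial_t+\iota Y$, and gives the chain rule and Caccioppoli's inequality for such solutions. For $z_0=(t_0,x_0,v_0)$ let
\[
Q_r(z_0)=\{-r^2<t-t_0\le0,\ |x-x_0-\iota(t-t_0)v_0|<r^3,\ |v-v_0|<r\}.
\]
The two-sided cylinder $\widehat Q_r(z_0)$ is defined in the same way with $|t-t_0|<r^2$.

\begin{lemma}[{\cite{GIMV,GM}}]\label{lem:dgnm}
Solutions of \eqref{eq:time} are continuous. There are $\alpha,\eta,\kappa\in(0,\frac12)$, depending only on $n,\lambda,\Lambda,\nu$, such that the following holds for a solution in an open set containing $Q_r(z_0)$, where $r\le1$.
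\begin{enumerate}
\item[(a)] $\sup_{Q_{r/2}(z_0)}|u|\le C(r^{-2n-1}\|u\|_{L^2(Q_r(z_0))}+r^2\|f\|_\infty)$.
\item[(b)] $\osc_{Q_{\theta r}(z_0)}u\le C\theta^\alpha(\sup_{Q_r(z_0)}|u|+r^2\|f\|_\infty)$ for $0<\theta\le1$.
\item[(c)] Let $z_0^-=(t_0-\kappa r^2,x_0-\iota\kappa r^2v_0,v_0)$. If $u\ge0$ and $f\ge0$, then
\[
\inf_{Q_{\eta r}(z_0^-)}u\le C\inf_{Q_{2\eta r}(z_0)}u .
\]
If $f=0$ in $Q_r(z_0)$, the infimum on the left may be replaced by the supremum.
\end{enumerate}
\end{lemma}

For $\bb_1=0$ and $c_0=0$, these are the local bound, the H\"older estimate, and the weak and strong Harnack inequalities of \cite{GM}, after scaling and a Galilean change of variables. The general case follows by adding a pair of variables $(x_{n+1},v_{n+1})$. Indeed, $e^{v_{n+1}}u$ solves an equation without $\bb_1$ and $c_0$, with matrix $\left(\begin{smallmatrix}\A&\bb_1\\ \bb_1^T&a_*\end{smallmatrix}\right)$, drift $(\bb_2-\bb_1,c_0-a_*)$ and source $e^{v_{n+1}}f$, where $a_*=1+2\nu^2/\lambda$. Moving the centre forward by the time $\theta^2r^2$ shows that (b) also holds for two-sided cylinders.

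The projection of $\widehat Q_r(t,\xi)$ to $\R^{2n}$ is the tube
\[
\cT_r(\xi)=\{(x',v'):|v'-v|<r,\ |x'-x-sv|<r^3\text{ for some }|s|<r^2\}.
\]
For fixed $r$, it leaves every compact set as $\xi\to\infty$. By the triangle inequality,
\begin{equation}\label{eq:tube}
\xi'\in\cT_r(\xi)\quad\Longrightarrow\quad\xi\in\cT_{2r}(\xi')\ \text{ and }\ \cT_r(\xi')\subset\cT_{2r}(\xi).
\end{equation}

\subsection{Harnack chains}

\begin{lemma}\label{lem:chain}
Let $a\ge1$ and $\theta,r\in(0,1]$, and let $z_i=(t_i,x_i,v_i)$ satisfy
\begin{equation}\label{eq:chain}
t_2-t_1=r^2,\qquad|v_2-v_1|\le ar,\qquad|x_2-x_1-\iota r^2v_1|\le ar^3 .
\end{equation}
Let $u\ge0$ solve \eqref{eq:time} in $(t_1-r^2,\infty)\times\R^{2n}$, with $f\ge0$ and with $f=0$ in $\widehat Q_{\theta r}(z_1)$. Then $u(z_1)\le\theta^{-C}e^{Ca^2}u(z_2)$.
\end{lemma}

\begin{proof}
Join $z_1$ to $z_2$ by the curve $(t,x(t),v(t))$ with $x$ cubic and $\dot x=\iota v$. It satisfies $|\dot v|\le Ca/r$. Let $\delta$ be a small constant. Take the numbers $\min\{(3/2)^{i-1}\theta r/2,\delta r/a\}$, $i=1,\dots,N$, stopping as soon as the sum of their squares reaches $r^2/\kappa$. Multiply them by a common factor at most $1$ to obtain radii $\rho_i$ with $\kappa\sum\rho_i^2=r^2$. Then $N\le C(a^2+\log(1/\theta))$.

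Let $w_0=z_1,w_1,\dots,w_N=z_2$ be the points of the curve with successive time increments $\kappa\rho_i^2$, and form $w_i^-$ as in Lemma \ref{lem:dgnm}(c) with radius $\rho_i$. The points $w_i^-$ and $w_{i-1}$ have the same time, and differ by at most $C\delta\rho_i$ in $v$ and $C\delta\rho_i^3$ in $x$. For small $\delta$ it follows that
\[
z_1\in Q_{\eta\rho_1}(w_1^-),\qquad Q_{\rho_1}(w_1)\subset\widehat Q_{\theta r}(z_1),\qquad Q_{\eta\rho_i}(w_i^-)\subset Q_{2\eta\rho_{i-1}}(w_{i-1})\quad(i\ge2).
\]
Apply Lemma \ref{lem:dgnm}(c) at each $w_i$, using the supremum for $i=1$. This gives $u(z_1)\le C^Nu(z_2)$.
\end{proof}

\section{Renormalized Green's formula and the proof of Theorem \ref{thm:comp}}\label{sec:green}

In this section Assumption \ref{as:D} holds. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:renorm}
\textup{(i)} If $u\in\Hh(\D)$ and $k_1\le u\le k_2$ for constants $k_1,k_2$, then $u\in\cW(\D)$ and $k_1\le\tr u\le k_2$.

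\textup{(ii)} Let $u\in\cW(\D)$, and let $\beta\in C^2(\R)$ be bounded with bounded first and second derivatives. Then, for all $\varphi\in C^1_c(\R^n\times\cV)$,
\begin{equation}\label{eq:renorm}
\langle Yu,\beta'(u)\varphi\rangle+\int_\D\beta(u)Y\varphi\dd\xi=\int_\Gamma(v\cdot\nx)\,\beta(\tr u)\,\varphi\dd S .
\end{equation}
\end{lemma}

From it we derive a one-sided estimate that needs no condition on $\nabla_v\cdot\bb$.

\begin{proposition}\label{prop:apriori}
Let $u\in\cW(\D)$ satisfy $u_+\in\cH$ and $-\LL u\le f$, where $f\in\cH'$. Suppose that $N:=\|f\|_{\cH'}+\|(\tr u)_+\|_{L^2(\Gamma_+,\mu)}$ is finite. Then
\[
\|\nabla_vu_+\|_{L^2(\D)}+\|(\tr u)_+\|_{L^2(\Gamma,\mu)}\le CN .
\]
\end{proposition}

\begin{proof}
For $k\ge0$ put $u_k=(u-k)_+$, $\gamma_k=(\tr u-k)_+$ and $J_k=\|\nabla_vu_k\|_2+N$. By Poincar\'e's inequality in $v$, we have $\|u_k\|_2\le CJ_k$.

\emph{Step 1: testing with $u_k$.} Let $\chi\in C_c^\infty(\R;[0,1])$ equal $1$ near $0$, and set
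\[
\beta_j(s)=(s-k)_+^2\,\chi((s-k)/j)\,\bigl(1-\chi(j(s-k))\bigr).
\]
Then $\beta_j'(u)\in\cH$. By Hardy's inequality, multiplication by the usual cutoffs in $v$ near $\partial\cV$ converges strongly to the identity on $\cH$. These cutoffs commute with $Y$, so \eqref{eq:renorm} holds for $\beta_j$ and all $\varphi\in C^1(\R^{2n})$.

The functions $\beta_j''$ are uniformly bounded and converge pointwise to $2\cdot\one_{(k,\infty)}$, so $\beta_j'(u)\to2u_k$ in $\cH$. Taking $\varphi=1$ and using Fatou's lemma on $\Gamma_-$, we find $\gamma_k\in L^2(\Gamma,\mu)$. Dominated convergence now gives \eqref{eq:renorm} for $\beta(s)=(s-k)_+^2$. Testing $-\LL u\le f$ with $u_k\varphi$, where $\varphi\ge0$, we obtain
\begin{multline}\label{eq:test}
\frac12\int_\D u_k^2Y\varphi+\int_\D\A\nabla_vu_k\cdot\nabla_v(u_k\varphi)+\frac12\int_{\Gamma_-}\gamma_k^2\varphi\dd\mu\\
\le\int_\D(\bb\cdot\nabla_vu_k)u_k\varphi+\langle f,u_k\varphi\rangle+\frac12\int_{\Gamma_+}\gamma_k^2\varphi\dd\mu .
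\end{multline}

\emph{Step 2: gain of integrability.} Let $0\le\phi\in C_c^\infty(\R^{2n})$. By Kolmogorov's formula, a smooth nonnegative solution of $\varphi-\Delta_v\varphi+Y\varphi=\phi$ is
\[
\varphi(x,v)=\int_0^\infty e^{-t}\iint\phi(x-tv+t^{3/2}y,\,v+t^{1/2}w)\,\mathsf k(y,w)\dd y\dd w\dd t,
\]
where $\mathsf k$ is a fixed nondegenerate Gaussian density. Put $q=4n+1$. By H\"older's inequality the inner integral is at most $Ct^{-2n/q}\|\phi\|_q$. Differentiating the kernel shows that its $v$-gradient is at most $Ct^{-1/2-2n/q}\|\phi\|_q$. Hence $\|\varphi\|_\infty+\|\nabla_v\varphi\|_\infty\le C\|\phi\|_q$, and \eqref{eq:test} gives
\[
\int_\D u_k^2\phi=\int_\D\bigl(u_k^2\varphi+2u_k\nabla_vu_k\cdot\nabla_v\varphi+u_k^2Y\varphi\bigr)\le CJ_k^2\|\phi\|_q .
\]
Thus $\|u_k\|_p\le CJ_k$ with $p=2q/(q-1)>2$.

\emph{Step 3: slicing.} For $0\le k<l\le\infty$ let $\D_{k,l}=\{k<u\le l,\ \nabla_vu\ne0\}$, and put $J_\infty=N$. Take $\varphi=1$ in \eqref{eq:test}, and split the drift term between $\{u>l\}$ and $\D_{k,l}$. By Step 2,
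\[
J_k^2\le CJ_lJ_k+C|\D_{k,l}|^{1/2-1/p}J_k^2 .
\]
So there is a constant $\delta>0$ such that $J_k\le CJ_l$ whenever $|\D_{k,l}|\le\delta$. Since $\nabla_vu=0$ a.e.\ on each level set of $u$, the function $k\mapsto|\D_{k,\infty}|$ is continuous. We can therefore divide $[0,\infty]$ into at most $1+|\D|/\delta$ intervals with $|\D_{k,l}|\le\delta$. This gives $J_0\le CN$. The bound on $\Gamma_-$ follows from \eqref{eq:test} with $k=0$ and $\varphi=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Apply Proposition \ref{prop:apriori} to $u-w$, with $f=0$ and $N=0$.
\end{proof}

\section{Existence of weak solutions}\label{sec:exist}

We use the Lions-Lax-Milgram theorem \cite[Theorem III.2.1]{Sho} in the following form. Let $\Upsilon$ be a subspace of a Hilbert space $\mathcal K$, and let $\mathcal E$ be a bilinear form on $\mathcal K\times\Upsilon$. Suppose that $\mathcal E(\cdot,\varphi)$ is continuous and $\mathcal E(\varphi,\varphi)\ge c\|\varphi\|^2$ for each $\varphi\in\Upsilon$. Then every continuous linear functional on $\Upsilon$ equals $\mathcal E(u,\cdot)$ for some $u\in\mathcal K$.

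\subsection{Proof of Theorem \ref{thm:exist}}
Subtracting $g_1$, we may assume $g_1=0$. Uniqueness and \eqref{eq:energy} follow from Proposition \ref{prop:apriori} applied to $\pm u$, and from the equation, which bounds $Yu$.

Suppose first that $\bb=0$. Embed the restrictions to $\overline\D$ of functions in $C_c^1(\R^n\times\cV)$ into $\mathcal K=\cH\times L^2(\Gamma,\mu)$ by $\varphi\mapsto(\varphi,\varphi|_\Gamma)$, and let
\[
\mathcal E((u,\gamma),\varphi)=\int_\D(\A\nabla_vu\cdot\nabla_v\varphi+uY\varphi)+\int_{\Gamma_-}\gamma\varphi\dd\mu .
\]
Then $\mathcal E(\varphi,\varphi)=\int_\D\A\nabla_v\varphi\cdot\nabla_v\varphi+\frac12\int_\Gamma\varphi^2\dd\mu$. Hence some pair $(u,\gamma)$ represents the functional $\langle f,\varphi\rangle+\int_{\Gamma_+}g_2\varphi\dd\mu$. This means that $u\in\cW(\D)$ and $-\LL u=f$, with trace $g_2$ on $\Gamma_+$ and $\gamma$ on $\Gamma_-$.

For general $\bb$, consider the Banach space $\{u\in\cW(\D)\cap\cH:\tr u\in L^2(\Gamma,\mu)\}$, normed by the left side of \eqref{eq:energy}. Let $\LL^{(s)}$ be the operator with drift $s\bb$, $0\le s\le1$. The maps $u\mapsto(-\LL^{(s)}u,\tr u|_{\Gamma_+})$ into $\cH'\times L^2(\Gamma_+,\mu)$ are bounded, and they are bounded below uniformly in $s$ by \eqref{eq:energy}. The map for $s=0$ is onto. By the method of continuity \cite[Theorem 5.2]{GT}, so is the map for $s=1$. \qed

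\subsection{The whole space}\label{sec:whole}
The space $C_c^\infty$ is dense in $\Hh(\R^{2n})$: cut off in $v$, cut off in $x$, mollify in $x$, and mollify in $v$, in this order. Therefore
\begin{equation}\label{eq:skew}
\langle Yu,w\rangle=-\langle Yw,u\rangle,\qquad\langle Yu,(u-k)_+\rangle=0\qquad(u,w\in\Hh(\R^{2n}),\ k\ge0).
\end{equation}
For $s\ge\sigma$ it follows that
\begin{equation}\label{eq:coercive}
\langle(s-\LL)u,u\rangle\ge\tfrac\lambda2\|\nabla_vu\|_2^2+\tfrac s2\|u\|_2^2 .
\end{equation}
By the Lions-Lax-Milgram theorem and \eqref{eq:coercive}, for $f\in L^2$ the equation $(s-\LL)u=f$ has a unique solution $u=R_sf\in\Hh(\R^{2n})$. The same holds for the formal adjoint, whose solution operator is $R_s^*$ by \eqref{eq:skew}. Testing with $(u-k)_+$ shows that $f\le k$ implies $sR_sf\le k$, for every $k\ge0$.

By the Lumer-Phillips theorem, $(R_s)$ is the resolvent of a strongly continuous semigroup $(P_t)$ on $L^2$. By Euler's formula, $0\le\phi\le1$ implies $0\le P_t\phi\le1$. The function $u=P_t\phi$ solves $\partial_tu=\LL u$, and $\nabla_vu\in L^2((0,T)\times\R^{2n})$ for all $T$. This follows from \eqref{eq:coercive} when $\phi$ is in the domain of the generator, and by density in general.

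For $t>0$ we always take the continuous version of $P_t\phi$. By Lemma \ref{lem:dgnm}(a), $\phi\mapsto P_t\phi(\xi)$ is bounded on $L^2$, so it is given by an absolutely continuous measure $P_t(\xi,\cdot)$ of mass at most $1$. The same bound shows that $P_t$ maps $C_c$, and hence $C_0$, into $C_0$. If $\phi$ is bounded and Borel, then $P_t\phi$ is a bounded continuous solution for $t>0$. To see this, approximate $\phi$ by its restrictions to large balls, and use Lemma \ref{lem:dgnm}(b) and Caccioppoli's inequality. In particular, $R_s\phi=\int_0^\infty e^{-st}P_t\phi\dd t$ is continuous. For $\LL_0$ the semigroup is given by Kolmogorov's Gaussian kernel, as one checks on Schwartz functions.

\section{The Perron-Wiener-Brelot solution}\label{sec:perron}

\subsection{The diffusion process}

\begin{lemma}\label{lem:flat}
There is a constant $M\ge2$ such that, for $0<t\le M^{-2}$ and all integers $N\ge1$,
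\begin{equation}\label{eq:tail}
P_t(\xi,B_t^N(\xi))\ge1-2^{-N},
\end{equation}
where $B_t^N(\xi)=\{(x',v'):|v'-v|\le NMt^{1/2},\ |x'-x-tv|\le N^2M^3t^{3/2}\}$. If $\phi\in C_c(\R^{2n})$ is K-harmonic in an open set $O$, then $P_t\phi-\phi=o(t)$ as $t\to0$, locally uniformly in $O$.
\end{lemma}

\begin{proof}
Here $\iota=-1$. Put $\rho=Mt^{1/2}\le1$ and
\[
\Sigma_j=\{(s,x',v'):-\rho^2<s\le t,\ |v'-v|\le j\rho,\ |x'-x-(t-s)v|\le j^2\rho^3\}.
\]
Suppose that $w$ solves $\partial_sw=\LL w$ near $\Sigma_N$ and vanishes for $s<0$. If $z\in\Sigma_j$ has positive time and $j<N$, then $Q_\rho(z)\subset\Sigma_{j+1}$, and $Q_{2\rho/M}(z)$ contains points of negative time. For $M$ large, Lemma \ref{lem:dgnm}(b) gives $|w(z)|\le\frac12\sup_{\Sigma_{j+1}}|w|$. Hence
\[
|w(t,\xi)|\le2^{-N}\sup_{\Sigma_N}|w| .
\]

For \eqref{eq:tail}, let $B$ be a bounded open neighbourhood of $B_t^N(\xi)$. Apply this estimate to $w=1-P_s\one_B$, extended by zero to $s<0$, and then shrink $B$. The extension is a solution near $\Sigma_N$ because $P_s\one_B\to1$ in $L^2(B)$ as $s\to0$.

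For the last assertion take $w=P_s\phi-\phi$, extended in the same way, and $N=\lfloor\delta t^{-1/2}\rfloor$. If $\delta$ and $t$ are small, then $\Sigma_N\subset\R\times O$ for all $\xi$ in a given compact subset of $O$.
\end{proof}

By \eqref{eq:tail}, the $P_t(\xi,\cdot)$ are probability measures, and $P_t\phi\to\phi$ pointwise for $\phi\in C_0$. So $(P_t)$ is a Feller semigroup. Let $Z_t=(X_t,V_t)$ be the associated right-continuous process, with laws $\Prob_\xi$. The strong Markov property, Blumenthal's zero-one law and Dynkin's formula are available; see \cite[Chapters III and VII]{RY}.

For small $h$, \eqref{eq:tail} gives
\[
\E_\xi|V_{t+h}-V_t|^4\le Ch^2,\qquad\E_\xi|X_{t+h}-X_t-hV_t|\le Ch^{3/2}.
\]
Hence $V$ is continuous by Kolmogorov's criterion, and $X_t=x+\int_0^tV_s\dd s$. Moreover,
\begin{equation}\label{eq:max}
\Prob_\xi\Bigl(\sup_{t\le r^2}|V_t-v|\ge ar\Bigr)\le Ce^{-ca}\qquad(a>0,\ 0<r\le1).
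\end{equation}
Indeed, let $r\le1/M$ and stop when $|V_t-v|$ reaches $ar$. By \eqref{eq:tail} with $N=1$, the left side is at most $2\Prob_\xi(|V_{r^2}-v|\ge(a-M)r)$, to which \eqref{eq:tail} applies. For larger $r$, divide the time interval into a bounded number of parts.

We also need a lower bound. If $e$ is a unit vector, $a\ge M^3$ and $t\le M^{-2}$, then
\begin{equation}\label{eq:lower}
\Prob_\xi\bigl((V_{2t}-v)\cdot e\ge(a-M)t^{1/2},\ (X_{2t}-x-2tv)\cdot e>0\bigr)\ge\tfrac12\exp(-Ca^2).
\end{equation}
To prove this, let $v'=v+at^{1/2}e$, $x'=x+tv'$ and $B=B^1_t(\xi')$. The event in \eqref{eq:lower} contains $\{Z_{2t}\in B\}$, and $P_t\one_B(\xi')\ge\frac12$. Now apply Lemma \ref{lem:chain} to $P_s\one_B$ between $(t,\xi')$ and $(2t,\xi)$.

For a bounded open set $\Omega$ let $\tau=\tau_\Omega=\inf\{t>0:Z_t\notin\Omega\}$. By \eqref{eq:lower} with $a$ large and the Markov property, $\sup_\xi\E_\xi\tau<\infty$. By \eqref{eq:max},
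\begin{equation}\label{eq:exit}
\Prob_\xi(\tau\le t)=o(t)\quad\text{as }t\to0,\text{ locally uniformly in }\Omega .
\end{equation}
For $\xi\in\Omega$ let $\omega_\xi$ be the law of $Z_\tau$. For bounded Borel $g$ write $h_g(\xi)=\int g\dd\omega_\xi$.

\begin{lemma}\label{lem:prob}
\begin{enumerate}
\item[(i)] If $f$ and $g$ are bounded and Borel, then $u(\xi)=h_g(\xi)+\E_\xi\int_0^\tau f(Z_t)\dd t$ is a continuous weak solution of $-\LL u=f$ in $\Omega$.
\item[(ii)] If $h\in C(\overline\Omega)$ is K-harmonic in $\Omega$, then $h(\xi)=\E_\xi h(Z_\tau)$ in $\Omega$.
\item[(iii)] If $\xi_0\in\partial\Omega$ and $\Prob_{\xi_0}(\tau=0)=1$, then $h_g(\xi)\to g(\xi_0)$ as $\xi\to\xi_0$, for all $g\in C(\partial\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Set $u=f=0$ outside $\Omega$. By the Markov property, $|u-P_tu-\int_0^tP_sf\dd s|(\xi)$ is at most a constant times $(1+t)\Prob_\xi(\tau\le t)$. Let $u_s=sR_su$. By \eqref{eq:exit}, as $s\to\infty$,
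\[
u_s\to u\qquad\text{and}\qquad-\LL u_s=s(u-u_s)=sR_sf+o(1),
\]
locally uniformly in $\Omega$. Also $sR_sf\to f$ in $L^2$. Caccioppoli's inequality allows us to pass to the limit in the equation.

(ii) Let $\Omega'\Subset\Omega$, and let $\phi\in C_c$ agree with $h$ near $\overline{\Omega'}$. The Feller generator maps $t^{-1}\int_0^tP_s\phi\dd s$ to $(P_t\phi-\phi)/t$, which tends to zero uniformly on $\Omega'$ by Lemma \ref{lem:flat}. Dynkin's formula gives, in the limit, $h(\xi)=\E_\xi h(Z_{\tau_{\Omega'}})$ for $\xi\in\Omega'$. Let $\Omega'$ increase to $\Omega$.

(iii) For $0<s<t$, the probability that $Z$ stays in $\Omega$ during $[s,t]$ has the form $P_s\psi(\xi)$, so it is continuous in $\xi$. It dominates $\Prob_\xi(\tau>t)$, and at $\xi_0$ it tends to zero with $s$. Hence $\Prob_\xi(\tau>t)\to0$ as $\xi\to\xi_0$, for every $t>0$. Together with \eqref{eq:max}, this proves the claim.
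\end{proof}

\subsection{Proof of Theorem \ref{thm:perron}}

\emph{Step 1: a lower bound for the upper class.} Let $u$ be K-superharmonic and bounded below, and let $u_*$ be its lower limit on $\partial\Omega$. We claim that
\begin{equation}\label{eq:super}
u(\xi)\ge\int u_*\dd\omega_\xi .
\end{equation}
Let $\D_\rho=B_\rho(x)\times B_\rho(v)\Subset\Omega$. At a point of $\ph\D_\rho$, apply \eqref{eq:lower} with $e$ the outer normal of the relevant ball. By convexity and the zero-one law, the process started there has $\tau_{\D_\rho}=0$ almost surely.

Let $\phi\le u$ be continuous on $\overline{\D_\rho}$. By Lemma \ref{lem:prob}, $h=\E_\cdot\,\phi(Z_{\tau_{\D_\rho}})$ is K-harmonic in $\D_\rho$ and tends to $\phi$ at each point of $\ph\D_\rho$. As $\rho'\uparrow\rho$, the sets $\ph\D_{\rho'}$ accumulate only on $\ph\D_\rho$. So, given $\varepsilon>0$, we have $h-\varepsilon\le u$ on $\ph\D_{\rho'}$ for $\rho'$ close to $\rho$. It follows that $h(\xi)\le u(\xi)$. Letting $\phi$ increase to $u$, we get $\E_\xi u(Z_{\tau_{\D_\rho}})\le u(\xi)$.

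Iterate this inequality, each time using the product of balls centred at the current point with radius half its distance to $\partial\Omega$. The successive exit times increase to $\tau$, because the paths are continuous and $\tau<\infty$. Fatou's lemma gives \eqref{eq:super}.

\emph{Step 2: continuous data.} Let $\mathscr S$ be the class of lower semicontinuous functions $u\ge0$ on $\Omega$ such that $\E_\xi u(Z_{\tau_O})\le u(\xi)$ whenever $\xi\in O\Subset\Omega$ and $O$ is open. Since $\dot X=V$ is continuous, the process leaves a product domain with $\partial\cU\in C^{1,1}$ through $\ph\D$. By Lemma \ref{lem:prob}(ii), every $u\in\mathscr S$ that is finite on a dense set is therefore K-superharmonic.

Let $0\le g\in C(\overline\Omega)$ and $O_j=\{\xi\in\Omega:\dist(\xi,\partial\Omega)<1/j\}$. Define
\[
\Psi_j=\sup\{g(Z_t):0\le t<\tau,\ Z_t\in O_j\},\qquad u_j(\xi)=\E_\xi\Psi_j\quad(\xi\in\Omega),
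\]
and put $u_j=0$ outside $\Omega$. Discarding an initial piece of the path, of duration less than $\tau$, cannot increase $\Psi_j$. This gives the mean value inequality. As the duration of the discarded piece tends to zero we recover $\Psi_j$, because $O_j$ is open and the path is continuous. Hence $P_tu_j\to u_j$ pointwise in $\Omega$ as $t\to0$, and
\[
u_j(\xi)\ge P_tu_j(\xi)-\|g\|_\infty\Prob_\xi(\tau\le t).
\]
Since $P_tu_j$ is continuous, \eqref{eq:exit} shows that $u_j$ is lower semicontinuous. Thus $u_j\in\mathscr S$. Also $u_j\ge g$ on $O_j$, so $u_j$ is in the upper class of $g$. Finally $\Psi_j\downarrow g(Z_\tau)$, so $u_j\downarrow h_g$.

\emph{Step 3: general data.} Let $g\ge0$ be bounded and lower semicontinuous on $\partial\Omega$, and take continuous functions $0\le g_i\uparrow g$. Let $(\xi_i)$ be dense in $\Omega$, with $\xi_1$ arbitrary, and let $\varepsilon>0$. By Step 2 there is $w_i\in\mathscr S$ in the upper class of $g_i$ such that $w_i\ge h_{g_i}$, and $w_i-h_{g_i}\le2^{-i}\varepsilon$ at $\xi_1,\dots,\xi_i$. The function
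\[
w=h_g+\sum_{i\ge1}(w_i-h_{g_i})
\]
lies in $\mathscr S$, is finite at each $\xi_i$, and dominates every $w_i$. So it is in the upper class of $g$, and $\overline H_g(\xi_1)\le h_g(\xi_1)+\varepsilon$. Adding a constant removes the restriction $g\ge0$.

Combining this with \eqref{eq:super}, we obtain for every bounded $g$
\[
\overline H_g(\xi)=\inf\{h_{g'}(\xi):g'\ge g,\ g'\text{ bounded and lower semicontinuous}\}.
\]
This is the upper integral of $g$. By the continuity in Lemma \ref{lem:prob}(i), each $\omega_\xi$ is absolutely continuous with respect to $\omega=\sum2^{-i}\omega_{\xi_i}$. Choose a bounded Borel majorant $\bar g$ of $g$ with least $\omega$-integral. Every Borel majorant of $g$ is at least $\bar g$ $\omega$-a.e., so $\overline H_g=h_{\bar g}$, which is K-harmonic. The statements for $\underline H_g$ follow by changing signs.

\emph{Step 4: product domains.} Let $\Omega=\D$, let $f\ge0$ be bounded and Borel, and let $w(\xi)=\E_\xi\int_0^\tau f(Z_t)\dd t$ in $\D$, extended by zero. We claim that
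\begin{equation}\label{eq:zero}
w\in\cW(\D)\cap\cH,\qquad\tr w=0\ \text{ on }\Gamma_+ .
\end{equation}
Define $w_j$ in the same way for open sets $\Omega_j\Subset\D$ increasing to $\D$. The Markov property gives $w_j\le P_tw_j+t\|f\|_\infty\one_\D$. Hence $z=sR_sw_j\ge0$ satisfies
\[
-\LL z=s(w_j-z)\le\|f\|_\infty\one_\D .
\]
Testing with $z$ bounds $\|\nabla_vz\|_2$ in terms of $\|z\|_2$ and $\|f\|_\infty$. Let $s\to\infty$ and then $j\to\infty$. Since $w_j$ has compact support in $\D$, we find that $w\in\cH$ and that $-\LL w\le\|f\|_\infty\one_\D$ in $\R^{2n}$.

By Lemmas \ref{lem:prob}(i) and \ref{lem:renorm}(i), $w\in\cW(\D)$ and $\tr w\ge0$. On $\R^n\times\cV$ we then have $-\LL w=f\one_\D+(v\cdot\nx)\tr w\dd S$. The singular part must be nonpositive, which proves \eqref{eq:zero}.

Now let $u$ be the weak solution with data $g\in C(\overline\D)\cap H^1(\D)$. Choose $g'=sR_s\phi$, with $\phi\in C_c$, such that $|g-g'|\le\varepsilon$ on $\overline\D$. Then $\LL g'$ is bounded, and Dynkin's formula gives $g'-h_{g'}=-\E_\cdot\int_0^\tau\LL g'(Z_t)\dd t$. So $g'-h_{g'}$ satisfies \eqref{eq:zero}. By Lemma \ref{lem:renorm}(i), applied to $g-g'$, and Theorem \ref{thm:comp}, we get $|u-h_{g'}|\le\varepsilon$. Thus $|u-h_g|\le2\varepsilon$ for every $\varepsilon>0$. \qed

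\section{Capacity and boundary regularity for Perron's solution}\label{sec:wiener}

\subsection{The Green function and capacity}
Recall that $R=R_\sigma$.

\begin{lemma}\label{lem:G}
The measure $f\mapsto Rf(\xi_0)$ has a density $G=G_{\xi_0}$ which is positive and continuous on $\R^{2n}\setminus\{\xi_0\}$ and tends to zero at infinity. Away from $\xi_0$ it is a stationary solution of \eqref{eq:time} with $\iota=1$ and $f=0$. Moreover, for $\theta,r\in(0,1]$ and $a\ge1$:
\begin{enumerate}
\item[(a)] if $\xi_0\notin\cT_{2r}(\xi)$, then $G(\xi)\le Cr^{-4n}\int_{\cT_r(\xi)}G\le Cr^{-4n}$;
\item[(b)] if \eqref{eq:chain} holds with $\iota=1$, $\xi_0\notin\cT_{2\theta r}(\xi_1)$ and $\xi_2\ne\xi_0$, then $G(\xi_1)\le\theta^{-C}e^{Ca^2}G(\xi_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_j$ be smooth probability densities whose supports shrink to $\xi_0$, and put $G_j=R^*\delta_j\ge0$. Then $\int G_j=1/\sigma$, and $\int G_jf\to Rf(\xi_0)$ for $f\in C_c$. Each $G_j$ is a stationary solution of \eqref{eq:time} with $\iota=1$ and source $\delta_j$.

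Lemma \ref{lem:dgnm}(c), with $z_0^-=(0,\xi)$, gives (a) for $G_j$ as soon as $\delta_j=0$ on $\cT_r(\xi)$. By Lemma \ref{lem:dgnm}(b) and Caccioppoli's inequality, a subsequence converges locally uniformly away from $\xi_0$ to a solution $G$. This is the required density, since the measure has no atom at $\xi_0$. Estimate (a) and Lemma \ref{lem:chain} pass to the limit. Finally, (a) gives the decay at infinity, and (b) with $a$ large gives positivity.
\end{proof}

For a countable union $E$ of compact sets, put
\[
T_E=\inf\{t\ge0:Z_t\in E\},\qquad\mathsf B_Eu(\xi)=\E_\xi\bigl[e^{-\sigma T_E}u(Z_{T_E});\,T_E<\infty\bigr],\qquad p_E=\mathsf B_E1 .
\]
The set function $p_E$ is countably subadditive, and $p_K\uparrow p_E$ when compact sets $K$ increase to $E$. By continuity of the paths, $p_O\downarrow p_K$ when neighbourhoods $O$ shrink to a compact set $K$. A superscript $0$ refers to $\LL_0$ with $\sigma=1$.

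We call a bounded continuous function $u\ge0$ \emph{excessive} if $e^{-\sigma t}P_tu\le u$ for all $t$. Examples are $1$, and $Rf$ for bounded $f\ge0$. Then $e^{-\sigma t}u(Z_t)$ is a supermartingale, so $\mathsf B_Eu\le\mathsf B_{E'}u\le u$ for $E\subset E'$. The following approximation is classical; cf.\ \cite{BG}.

\begin{lemma}\label{lem:charge}
Let $u$ be excessive and let $O$ be bounded and open. There are bounded functions $f_j\ge0$, vanishing outside $O$, such that $Rf_j\uparrow\mathsf B_Ou$. In particular, $Rf_j\to u$ uniformly on compact subsets of $O$.
\end{lemma}

\begin{proof}
Let $I_t=j\int_0^t\one_O(Z_s)\dd s$, and let $T^j$ be the first time at which $I_t$ exceeds a fixed independent exponential variable of mean $1$. Then $T^j\downarrow T_O$, so
\[
w_j(\xi):=\E_\xi\bigl[e^{-\sigma T^j}u(Z_{T^j})\bigr]=\E_\xi\int_0^\infty e^{-\sigma t-I_t}u(Z_t)\dd I_t
\]
increases to $\mathsf B_Ou(\xi)\le u(\xi)$. The Markov property and the identity $\int_0^te^{I_s-I_t}\dd I_s=1-e^{-I_t}$ give $R(j\one_Ow_j)=R(j\one_Ou)-w_j$. Take $f_j=j\one_O(u-w_j)$. The last assertion is Dini's theorem.
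\end{proof}

\begin{lemma}\label{lem:cap}
For $E$ as above, $\cp E=\int p_E^0\dd\xi$. If $K$ is compact and $\xi\notin K$, then
\begin{equation}\label{eq:hit}
c\,\bigl(\min_KG_\xi\bigr)\cp K\le p_K(\xi)\le C\bigl(\max_KG_\xi\bigr)\cp K .
\end{equation}
For every $\xi_0$ we have $\cp\overline B_\delta(\xi_0)\to0$ as $\delta\to0$, and $\Prob_{\xi_0}(Z_t=\xi_0\text{ for some }t>0)=0$.
\end{lemma}

\begin{proof}
Kolmogorov's kernel preserves Lebesgue measure, so $\int R^0f=\int f$. If $f\ge0$ and $R^0f\ge1$ on $K$, then $R^0f\ge p_K^0$. Hence $\int p_K^0\le\cp K<\infty$. Lemma \ref{lem:charge} with $u=1$ gives $\cp K\le\int p_O^0$ for bounded open $O\supset K$. Shrinking $O$ proves the first assertion for $K$, and monotone convergence proves it for $E$. In particular, $\cp$ is subadditive, and $\cp\overline O\downarrow\cp K$ as $O$ shrinks to $K$.

Let $f,f^0\ge0$ be bounded with compact support, and suppose that $Rf\le1$ and $R^0f^0\le1$. Test the equation for each of these two potentials with the other, and add. The transport terms cancel by \eqref{eq:skew}, and \eqref{eq:coercive} gives
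\begin{equation}\label{eq:recip}
\int fR^0f^0+\int f^0Rf\le C\Bigl(\int fRf\int f^0R^0f^0\Bigr)^{1/2}\le C\Bigl(\int f\int f^0\Bigr)^{1/2}.
\end{equation}

Let $O\supset K$ be bounded and open. By Lemma \ref{lem:charge}, choose $f$ vanishing outside $O$ with $Rf\le p_O$ and with $Rf>\frac12$ on $K$. We apply \eqref{eq:recip} with two choices of $f^0$, both given by Lemma \ref{lem:charge}. First, for a neighbourhood $O'$ of $\overline O$, take $R^0f^0\le p^0_{O'}$ with $R^0f^0\ge\frac12$ on $\overline O$. This gives $\int f\le C\int f^0\le C\cp O'$. Second, take $f^0$ vanishing outside $O\cap\{Rf>\frac12\}$, with $R^0f^0\ge\frac12$ on $K$. This gives $\frac12\cp K\le\int f^0\le C\int f$. Altogether,
\[
c\cp K\le\int f\le C\cp\overline O,\qquad\tfrac12p_K(\xi)\le\int_OG_\xi f\le p_O(\xi).
\]
Shrinking $O$ to $K$ proves \eqref{eq:hit}.

Finally, let $\varphi\ge0$ be a cutoff that equals $1$ near $\xi_0$, at scale $r^2$ in $x$ and scale $r$ in $v$. Choose $f^0$ vanishing outside $\{\varphi=1\}$, with $R^0f^0\le1$ and $R^0f^0(\xi_0)\ge\frac12$. Then
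\[
\tfrac12\cp\{\xi_0\}\le\int f^0\varphi=\int(R^0f^0)(\varphi-\Delta_v\varphi+Y\varphi)\le C(1+|v_0|)r^{3n-2}.
\]
So $\cp\{\xi_0\}=0$. By \eqref{eq:hit}, the point $\xi_0$ is not hit from any other point. Since $\Prob_{\xi_0}(Z_t=\xi_0)=0$ for each $t>0$, the Markov property completes the proof.
\end{proof}

\subsection{The Green function along a path}
Fix $\xi_0$, write $G=G_{\xi_0}$, and set $G(\xi_0)=\infty$. For $\xi\ne\xi_0$ let
\[
d(\xi)=\sup\{r\le1:\xi_0\notin\cT_{4r}(\xi)\}>0 .
\]
Then $\xi_0\notin\cT_{4d(\xi)}(\xi)$, and $G(\xi)\le Cd(\xi)^{-4n}$ by Lemma \ref{lem:G}(a).

The function $G$ may vary on scales much smaller than $d(\xi)$. The point of the next proof is that any such variation forces $G$ to be large at larger scales, and that this gain pays for the Harnack chains.

\begin{lemma}\label{lem:drop}
There are constants $\gamma>0$ and $m_0$ with the following property. Let $m\ge m_0$, $\xi\ne\xi_0$ and $G(\xi)\ge2^m$, and put $\ell=2^{\gamma m}d(\xi)$. Then $5d(\xi)\le\ell\le\frac12$, and
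\[
\Prob_\xi\bigl(G(Z_t)\le2^{-m}G(\xi)\text{ for some }t\le\ell^2\bigr)\le Ce^{-c\sqrt m}.
\]
\end{lemma}

\begin{proof}
Write $d=d(\xi)$ and $u=G/G(\xi)$. We shall choose $\gamma\le1/(8n)$, and then $m_0\ge1/\gamma$ large. Since $d\le C2^{-m/(4n)}$, the bounds on $\ell$ hold for large $m_0$.

Let $r_*\in(0,d]$ be the largest radius such that $u\ge\frac12$ on $\cT_{r_*}(\xi)$. Then
\begin{equation}\label{eq:growth}
\sup_{\cT_\rho(\xi)}u\ge c(\rho/r_*)^\alpha\qquad(0<\rho\le d).
\end{equation}
For $\rho<2r_*$ this holds because $u(\xi)=1$. For $2r_*\le\rho\le d$, the oscillation of $u$ on $\cT_{2r_*}(\xi)$ is at least $\frac12$, and Lemma \ref{lem:dgnm}(b) applies.

For $j\ge0$ put $a_j=\sqrt{\gamma(m+j)}\ge1$ and $r_j=2^jr_*/a_0$. Consider the event
\[
\mathcal G=\Bigl\{\sup_{t\le r_j^2}|V_t-v|<a_jr_j\ \text{ for all $j\ge0$ with }r_j\le1\Bigr\}.
\]
By \eqref{eq:max}, its complement has probability at most $C\sum_je^{-ca_j}$. Once $\gamma$ is fixed, this is at most $Ce^{-c\sqrt m}$. It remains to show that on $\mathcal G$ we have $u(Z_t)>2^{-m}$ for all $t\le\ell^2$.

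If $t\le r_0^2$, then $Z_t\in\cT_{r_*}(\xi)$, so $u(Z_t)\ge\frac12$. Otherwise $r_{j-1}^2<t\le r_j^2$ for some $j\ge1$, and $r_j<2\ell\le1$. We may assume $Z_t\ne\xi_0$. Put $\rho=2^{-\gamma m}r_j/4\le d$. By \eqref{eq:growth} there is $\xi_1\in\cT_\rho(\xi)$ with
\[
u(\xi_1)\ge c\,(2^{j-\gamma m}/a_0)^\alpha .
\]
Choose $|s|<\rho^2$ with $|x_1-x-sv|<\rho^3$, and let $r^2=t-s$. Since $|s|\le t/4$, the radius $r$ is comparable to $r_j$, and $\rho\le r\le1$. On $\mathcal G$ we have $|V_t-v_1|\le Ca_jr$ and
\[
|X_t-x_1-r^2v_1|\le|X_t-x-tv|+|x+sv-x_1|+r^2|v-v_1|\le Ca_jr^3 .
\]
By \eqref{eq:tube}, $\cT_{2\rho}(\xi_1)\subset\cT_{4\rho}(\xi)$, and this tube does not contain $\xi_0$. We may therefore apply Lemma \ref{lem:G}(b) between $(s,\xi_1)$ and $(t,Z_t)$, with $\theta=\rho/r\ge c2^{-\gamma m}$. Using $a_0\le e^{\gamma m}$, we obtain
\[
u(Z_t)\ge\theta^Ce^{-Ca_j^2}u(\xi_1)\ge c_1\,2^{\alpha j-C_1\gamma(m+j)},
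\]
where $c_1$ and $C_1$ do not depend on $\gamma$. Fix $\gamma$ with $C_1\gamma\le\alpha<\frac12$. Then $u(Z_t)\ge c_12^{-m/2}>2^{-m}$ for large $m_0$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $m\ge0$, $\xi\ne\xi_0$ and $G(\xi)\ge2^m$. If $K$ is compact and $G\le2^{-m}G(\xi)$ on $K$, then
\[
p_K(\xi)\le p_K(\xi_0)+Ce^{-c\sqrt m}.
\]
\end{proposition}

\begin{proof}
We may assume $m\ge m_0$, and we keep the notation $d$ and $\ell$. The function $w(t,\cdot)=e^{-\sigma t}P_tp_K$ solves \eqref{eq:time} for $t>0$, with $\iota=-1$ and $f=0$. By the Markov property, $0\le w(t,\cdot)\le p_K\le1$, and by Lemma \ref{lem:drop},
\[
p_K(\xi)\le\Prob_\xi(T_K\le\ell^2)+w(\ell^2,\xi)\le Ce^{-c\sqrt m}+w(\ell^2,\xi).
\]
Since $d<1$, we have $\xi_0\in\cT_{5d}(\xi)$. That is, $(t_0,\xi_0)\in\widehat Q_{5d}(\ell^2,\xi)$ for some $t_0$. Lemma \ref{lem:dgnm}(b) in $\widehat Q_\ell(\ell^2,\xi)$ gives
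\[
w(\ell^2,\xi)\le w(t_0,\xi_0)+C(d/\ell)^\alpha\le p_K(\xi_0)+C2^{-\alpha\gamma m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:wiener}}
From now on constants may also depend on $\LL$ and $\xi_0$.

\emph{Divergence implies regularity.} The sets $E_k$ are bounded, so they have finite capacity. Choose compact sets $K_k\subset E_k$ with $\cp K_k\ge\frac12\cp E_k$, and put
\[
\pi_k=p_{K_k}(\xi_0),\qquad q_{kl}=\mathsf B_{K_k}p_{K_l}(\xi_0).
\]
By \eqref{eq:hit}, $\pi_k\ge c2^k\cp K_k$, so $\sum\pi_k=\infty$. We claim that
\begin{equation}\label{eq:q}
q_{kl}\le\pi_k\bigl(\pi_l+Ce^{-c\sqrt{k-l}}\bigr),\qquad q_{lk}\le C2^{l-k}\pi_k\qquad(k>l\ge1).
\end{equation}
The first bound is Proposition \ref{prop:key}, applied with $m=k-l-1$ at each point of $K_k$.

For the second, fix $\xi_1$ outside the compact set $\{G\ge1\}$, which contains $\xi_0$. On that set $G_{\xi_1}$ lies between two positive constants. Let $O$ and $O'$ be small neighbourhoods of $K_l$ and $K_k$. By Lemma \ref{lem:charge} there is an excessive function $u$ with $p_{K_k}\le u\le2p_{O'}$. Applying the same lemma to $u$ and $O$ gives
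\[
q_{lk}\le\mathsf B_Ou(\xi_0)=\lim_j\int_OGf_j\le\Bigl(\sup_O\frac G{G_{\xi_1}}\Bigr)\lim_jRf_j(\xi_1)\le\Bigl(\sup_O\frac G{G_{\xi_1}}\Bigr)\,2p_{O'}(\xi_1).
\]
Shrink $O$ and $O'$, and use \eqref{eq:hit} at $\xi_1$. We get $q_{lk}\le C2^l\cp K_k\le C2^{l-k}\pi_k$, which proves \eqref{eq:q}.

Start the process at $\xi_0$, and let $\zeta$ be an independent exponential time of rate $\sigma$. The events $\mathcal A_k=\{T_{K_k}<\zeta\}$ have probability $\pi_k$. The strong Markov property gives $\Prob(\mathcal A_k\cap\mathcal A_l)\le q_{kl}+q_{lk}$. For $N=\sum_{k=k_0}^{k_1}\one_{\mathcal A_k}$, it follows from \eqref{eq:q} that
\[
\E N^2\le(\E N)^2+C\,\E N,\qquad\text{so}\qquad\Prob(N>0)\ge\frac{(\E N)^2}{\E N^2}\ge\frac{\E N}{\E N+C}.
\]
The right side tends to $1$ as $k_1\to\infty$, for every $k_0$. So almost surely infinitely many $\mathcal A_k$ occur.

Along these indices the times $T_{K_k}$ are positive and bounded, and $Z_{T_{K_k}}\notin\Omega$. Also $Z_{T_{K_k}}\to\xi_0$, because $G$ is bounded outside each neighbourhood of $\xi_0$. The path never returns to $\xi_0$, so these times tend to zero. Thus $\Prob_{\xi_0}(\tau=0)=1$, and $\xi_0$ is regular by Lemma \ref{lem:prob}(iii) and Theorem \ref{thm:perron}.

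\emph{Convergence implies irregularity.} Let $F=\overline B_\delta(\xi_0)\setminus(\Omega\cup\{\xi_0\})$. It is covered by $F\cap\{G\le2^k\}$ and the sets $E_l$, $l\ge k$. By \eqref{eq:hit} and subadditivity,
\[
p_F(\xi_0)\le C2^k\cp\overline B_\delta(\xi_0)+C\sum_{l\ge k}2^l\cp E_l .
\]
Choosing $k$ large and then $\delta$ small makes this less than $1$. So $T_F>0$ with positive probability. Since the path is continuous and never returns to $\xi_0$, we get $\Prob_{\xi_0}(\tau>0)>0$.

Let $g(\xi)=|\xi-\xi_0|$. By Theorem \ref{thm:perron} and the Markov property, as $t\to0$,
\[
\E_{\xi_0}[H_g(Z_t);\,t<\tau]=\E_{\xi_0}[g(Z_\tau);\,t<\tau]\longrightarrow\E_{\xi_0}[g(Z_\tau);\,\tau>0]>0 .
\]
If $\xi_0$ were regular, the left side would tend to zero by bounded convergence. \qed

\subsection{Dependence on the coefficients}

\begin{proof}[Proof of Corollary \ref{cor:zero}]
For $r\le1$ let $S_r=\{|x-x_0|^{1/3}+|v|=r\}$. By \eqref{eq:tube}, Lemma \ref{lem:G}(b) applies to any two points of $S_r$ with $a=3$ and $\theta=1/8$. Hence $\max_{S_r}G\le C\min_{S_r}G$. Continuity of the paths gives $0<p_{S_1}(\xi_0)\le p_{S_r}(\xi_0)\le1$. By \eqref{eq:hit}, $G$ is therefore comparable to $1/\cp S_r$ on $S_r$.

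The same holds for the Green function of $\LL_0$. That function equals
\[
\int_0^\infty e^{-t}t^{-2n}\,\mathsf k_0\bigl(t^{-3/2}(x-x_0),t^{-1/2}v\bigr)\dd t
\]
with a nondegenerate centred Gaussian density $\mathsf k_0$, so it is comparable to $r^{2-4n}$ on $S_r$. Thus $G$ is comparable to $r^{2-4n}$ on $S_r$. Each shell of large index in one of the two series is then covered by a bounded number of shells of the other, with comparable weights. Since $\cp$ is subadditive, the two series converge together.
\end{proof}

The last example is a version of Petrovski\u\i's classical example for the heat equation.

\begin{example}\label{ex:lil}
Let $\xi_0=(0,e_1)$, where $e_1$ is the first coordinate vector, and let
\[
\Omega=\bigl\{|x|<\tfrac1{100},\ x\cdot e_1>0,\ |v-e_1|^2<4(x\cdot e_1)\log\log\bigl(1/(x\cdot e_1)\bigr)\bigr\}.
\]
For $\LL=a\Delta_v+Y$, the process started at $\xi_0$ has $V_t=e_1+\sqrt{2a}\,B_t$ and $X_t\cdot e_1\sim t$ as $t\to0$. By the law of the iterated logarithm,
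\[
\limsup_{t\to0}\frac{|V_t-e_1|^2}{4t\log\log(1/t)}=a\qquad\text{almost surely}.
\]
So $\tau=0$ almost surely if $a>1$, and $\tau>0$ almost surely if $a<1$. As in the proof of Theorem \ref{thm:wiener}, the point $\xi_0$ is regular in the first case and irregular in the second. No criterion independent of the coefficients can therefore hold at all boundary points.
\end{example}

\appendix

\section{Proof of Lemma \ref{lem:renorm}}\label{sec:app}

Let $u\in\Hh(\D)$, and write $Yu=\nabla_v\cdot F+F_0$ with $F,F_0\in L^2(\D)$.

\emph{Step 1: $\beta(u)$ has a trace.} Use a partition of unity in $x$. In each boundary chart, translate in a fixed inward direction and mollify in $x$. Translation and mollification in $x$ commute with $Y$ and $\nabla_v$, so we obtain $u_j\in C^\infty(\overline\cU;H^1(\cV))$ with $u_j\to u$ in $\Hh(\D)$.

Formula \eqref{eq:renorm} holds for $u_j$, and $\beta'(u_j)\varphi\to\beta'(u)\varphi$ in $\cH$. Let $\gamma_\beta$ be a weak-$*$ limit point of $\beta(u_j)|_\Gamma$ in $L^\infty(\Gamma)$. Then $\inf\beta\le\gamma_\beta\le\sup\beta$, and
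\begin{equation}\label{eq:weakbeta}
\langle Yu,\beta'(u)\varphi\rangle+\int_\D\beta(u)Y\varphi\dd\xi=\int_\Gamma(v\cdot\nx)\,\gamma_\beta\,\varphi\dd S .
\end{equation}
Part (i) follows by taking $\beta(s)=s$ on $[k_1,k_2]$, with values in $[k_1-\varepsilon,k_2+\varepsilon]$. For part (ii) we must show that $\gamma_\beta=\beta(\tr u)$ holds $\mu$-a.e. By the reflection $v\mapsto-v$, it suffices to consider $\Gamma_+$.

\emph{Step 2: an averaging inequality.} Let $\varrho\in C_c^\infty(B_1)$ be a radial probability density. Then $e\varrho(e)=\nabla\vartheta(e)$ for some $\vartheta\in C_c^\infty(B_1)$. For $y,e\in B_1$ and $s>0$ put
\[
\Phi_s=\bigl(x+sv+s^{3/2}y,\ v+s^{1/2}(\tfrac32y+e)\bigr),\qquad M_sw(\xi)=\iint w(\Phi_s)\varrho(y)\varrho(e)\dd y\dd e .
\]
Suppose that, near $\overline{\cT_{6r}(\xi_0)}$, the functions $w,\nabla_vw,\widetilde F$ are integrable and $Yw=\nabla_v\cdot\widetilde F+\mathfrak m$ for a finite signed measure $\mathfrak m$. With all tubes centred at $\xi_0$, we claim that
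\begin{equation}\label{eq:average}
\int_{\cT_r}|w-M_{2r^2}w|\le Cr\int_{\cT_{6r}}\bigl(|\nabla_vw|+|\widetilde F|\bigr)+Cr^2|\mathfrak m|(\cT_{6r}).
\end{equation}

Assume first that all these objects are smooth. The chain rule gives
\[
\partial_s[w(\Phi_s)]=(Yw)(\Phi_s)+s^{-1/2}(2e+\tfrac34y)\cdot(\nabla_vw)(\Phi_s)-s^{-1}e\cdot\nabla_y[w(\Phi_s)].
\]
In the first term, $(\nabla_v\cdot\widetilde F)(\Phi_s)=s^{-1/2}\nabla_e\cdot[\widetilde F(\Phi_s)]$, and we integrate by parts in $e$. For the last term, integration by parts in $y$ and in $e$ gives
\[
\iint\varrho(y)\nabla\vartheta(e)\cdot\nabla_y[w(\Phi_s)]\dd y\dd e=s^{1/2}\iint\vartheta(e)\nabla\varrho(y)\cdot(\nabla_vw)(\Phi_s)\dd y\dd e .
\]
Consequently
\[
|\partial_sM_sw|\le C\iint_{B_1\times B_1}\Bigl(s^{-1/2}\bigl(|\nabla_vw|+|\widetilde F|\bigr)+|\mathfrak m|\Bigr)(\Phi_s)\dd y\dd e .
\]
For $s\le2r^2$, the map $\xi\mapsto\Phi_s$ preserves measure and sends $\cT_r$ into $\cT_{5r}$. Integrating in $\xi$ and $s$ gives \eqref{eq:average} with $\cT_{5r}$ on the right.

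In general we mollify in $x$ and then in $v$. The first mollification commutes with $Y$. Once it is fixed, $\nabla_xw$ is integrable, so the commutator of $Y$ with the second tends to zero in $L^1$. This proves \eqref{eq:average}.

\emph{Step 3: good boundary points.} Let
\[
\Delta_r(\xi_0)=\{\xi\in\partial\cU\times\R^n:|x-x_0|\le r^3,\ |v-v_0|\le r\}.
\]
These are the balls of a metric on $\partial\cU\times\R^n$, and their surface measure is comparable to $r^{4n-3}$ for $r\le1$. So Lebesgue's differentiation theorem holds for them. Let $\Gamma^j$ be the relatively closed set of points $\xi_0\in\Gamma$ such that
\[
\cT_r(\xi_0)\cap(\partial\cU\times\R^n)\subset\Delta_{jr}(\xi_0)\qquad\text{for all }r<1/j .
\]
Every $\xi_0\in\Gamma_+$ at which $\partial\cU$ has a tangent plane lies in some $\Gamma^j$. Indeed, if $x=x_0+sv_0+O(r^3)\in\partial\cU$ with $|s|<r^2$, then $|s|\,v_0\cdot\mathbf n_{x_0}\le O(r^3)+o(|s|)$, so $s=O(r^3)$. Thus the sets $\Gamma^j$ cover almost all of $\Gamma_+$.

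Put $h=(|\nabla_vu|^2+|F|^2+|F_0|)\one_\D\in L^1$. If $\xi\in\cT_r(\xi_0)\cap\cT_r(\xi_1)$, then $\xi_1\in\cT_{4r}(\xi_0)$ by \eqref{eq:tube}. Hence, for small $r$ and every $\xi$, the set $\{\xi_0\in\Gamma^j:\xi\in\cT_r(\xi_0)\}$ has surface measure at most $C_jr^{4n-3}$. It is empty unless $\dist(x,\partial\cU)\le Cr^2$. By Fubini's theorem,
\[
\int_{\Gamma^j}r^{3-4n}\int_{\cT_r(\xi_0)}h\dd\xi\dd S(\xi_0)\le C_j\int_{\{\dist(x,\partial\cU)\le Cr^2\}}h\dd\xi\longrightarrow0 .
\]
By Fatou's lemma, for a.e.\ $\xi_0\in\Gamma_+$ there is a sequence $r\to0$ along which
\begin{equation}\label{eq:good}
\int_{\cT_{6r}(\xi_0)}h\dd\xi=o(r^{4n-3}).
\end{equation}

Fix such a point $\xi_0$. We may assume that $\partial\cU$ has a tangent plane at $x_0$, and that $\xi_0$ is a Lebesgue point of $v\cdot\nx$, $(v\cdot\nx)\tr u$ and $(v\cdot\nx)\gamma_\beta$. Put $k=\tr u(\xi_0)$. From now on $r$ runs through the sequence in \eqref{eq:good}. Since $|\cT_{6r}|\le Cr^{4n-1}$, the Cauchy-Schwarz inequality gives
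\begin{equation}\label{eq:good2}
\int_{\cT_{6r}\cap\D}(|\nabla_vu|+|F|)=o(r^{4n-2}).
\end{equation}

\emph{Step 4: $u$ is close to $k$ in the tube.} On $\R^n\times\cV$, the function $w=(u-k)\one_\D$ satisfies $\nabla_vw=\one_\D\nabla_vu$ and, by the definition of the trace,
\[
Yw=\nabla_v\cdot(F\one_\D)+\mathfrak m,\qquad\mathfrak m=F_0\one_\D\dd\xi-(v\cdot\nx)(\tr u-k)\dd S .
\]
By the choice of $\xi_0$, we have $|\mathfrak m|(\cT_{6r})=o(r^{4n-3})$. For $\xi\in\cT_r$, the position component of $\Phi_{2r^2}$ is $x_0+s'v_0+O(r^3)$ with $r^2<s'<3r^2$. For small $r$ this point lies outside $\overline\cU$, because $v_0\cdot\mathbf n_{x_0}>0$. So $M_{2r^2}w=0$ on $\cT_r$, and \eqref{eq:average} and \eqref{eq:good2} give
\begin{equation}\label{eq:close}
\int_{\cT_r\cap\D}|u-k|=o(r^{4n-1}).
\end{equation}

\emph{Step 5: identification of $\gamma_\beta$.} Let $\Pi$ be the orthogonal projection onto $v_0^\perp$, and let $\chi\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-\frac12,\frac12]$. Put
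\[
\varphi_r(x,v)=\chi\Bigl(\frac{(x-x_0)\cdot v_0}{r^2|v_0|^2}\Bigr)\,\chi\Bigl(\frac{|\Pi(x-x_0)|}{r^3}\Bigr)\,\chi\Bigl(\frac{|v-v_0|}r\Bigr).
\]
For small $r$ this function is supported in $\cT_r$ and equals $1$ on $\Delta_{r/2}(\xi_0)$. It satisfies $|\nabla_v\varphi_r|\le C/r$, and $|Y\varphi_r|\le C/r^2$ because $|\Pi v|\le r$ on its support.

Use $\varphi_r$ in \eqref{eq:weakbeta}, and subtract Green's formula for the constant $\beta(k)$. By \eqref{eq:good}, \eqref{eq:good2} and \eqref{eq:close},
\[
\Bigl|\int_\Gamma(v\cdot\nx)(\gamma_\beta-\beta(k))\varphi_r\dd S\Bigr|\le C_\beta\int_{\cT_r\cap\D}\Bigl(h+\frac{|F|}r+\frac{|u-k|}{r^2}\Bigr)=o(r^{4n-3}).
\]
Since $\xi_0$ is a Lebesgue point and lies in some $\Gamma^j$, the integral on the left equals
\[
(v_0\cdot\mathbf n_{x_0})\bigl(\gamma_\beta(\xi_0)-\beta(k)\bigr)\int_\Gamma\varphi_r\dd S+o(r^{4n-3}).
\]
As $\int_\Gamma\varphi_r\dd S\ge cr^{4n-3}$, we conclude that $\gamma_\beta(\xi_0)=\beta(k)=\beta(\tr u(\xi_0))$. \qed

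\end{document}
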